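\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[An explicit ball disjoint from $T_{a,b,c}$]
{An explicit symplectic ball in the complement of the exotic Lagrangian torus $T_{a,b,c}$ in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Oh and Vianna proved that the complement of each of Vianna's tori $T_{a,b,c}\subset\CP^2$ has Gromov width at least one third of the area of a line. We give a short proof by writing down the ball in homogeneous coordinates. Apart from the definition of the tori, the proof uses only calculus and two elementary properties of Markov triples. We then deduce that suitable representatives of the tori all avoid one closed metric ball of that capacity.
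\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Vi16}, Vianna attached a monotone Lagrangian torus in $\CP^2$ to each Markov triple, that is, to each solution in positive integers of
\begin{equation}\label{eq:markov}
a^2+b^2+c^2=3abc,
\end{equation}
and showed that different triples give different Hamiltonian isotopy classes. We write $T_{a,b,c}$ for any torus in the class of $(a,b,c)$, and $\mathfrak M$ for the set of Markov triples, always ordered so that $a\le b\le c$.

Lee, Oh and Vianna \cite{LOV19} asked how much room these tori leave as the triple grows. They measured it by the \emph{relative Gromov area}
\[
c_G(M;L)=\sup\{\pi r^2 \mid B^4(r)\text{ embeds symplectically into } M\setminus L\},
\]
where $B^{2n}(r)\subset\C^n$ is the closed ball of radius $r$. Their main theorem is a lower bound for $c_G(\CP^2;T_{a,b,c})$ that does not depend on the triple. They obtain the required balls indirectly, from surgery on almost toric fibrations.

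\begin{ques}
Can such a ball be written down and checked by direct computation?
\end{ques}

We show that it can. This proves their theorem \cite[Theorem 1.4]{LOV19} in the following slightly more precise form.

\begin{thm}\label{thm:main}
Normalize the Fubini--Study form so that a line has area $2\pi$. For every $(a,b,c)\in\mathfrak M$,
\[
c_G(\CP^2;T_{a,b,c})\ \ge\ \frac{2\pi}{3}\Bigl(1+\frac{b^2}{c^2}\Bigr).
\]
In particular, $\displaystyle\inf_{(a,b,c)\in\mathfrak M}c_G(\CP^2;T_{a,b,c})\ge\frac{2\pi}{3}$.
\end{thm}

The proof imitates the obvious one for the Clifford torus. If $\CP^2$ is the quotient of the sphere of radius $\sqrt3$ in $\C^3$, that torus is $\{|z_1|=|z_2|=|z_3|=1\}$, and the points $[t:w:z]$ with $t>1$ form a ball in its complement. For a general triple we use the points
\[
[\,t:\sigma(w):z\,]\in\CP(a^2,b^2,c^2),\qquad t>1,
\]
where $\sigma$ is an explicit area-preserving map of a disc into a sector of angle $2\pi/a^2$. The sector makes the parametrization injective, and the condition $t>1$ keeps it off the torus.

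Let us compare this with earlier work. The proof in \cite[Sections 2--4]{LOV19} locates the torus in an almost toric base diagram, puts the longest edge in a normal form, and places a triangle on that edge. It then gets a ball from the triangle by undoing an almost toric blow-up. The second construction there, by nodal slides \cite[Section 5]{LOV19}, ends with the same step. Brendel and Schlenk \cite{BS22} later computed the Gromov width of the complement of the Lagrangian pinwheels of a triple, and identified it with the lattice width of the base diagram. Our argument needs neither the affine geometry of the diagram nor a theorem that turns polygons into balls.

For the Clifford torus the bound in Theorem \ref{thm:main} is $4\pi/3$, which is the exact value by Biran and Cornea \cite{BC09}. It is not exact in general: Dimitroglou Rizell \cite[Section 1.1]{DR19} showed that the value is also $4\pi/3$ for $(1,1,2)$ and $(1,2,5)$, using balls near a corner of the moment triangle.

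\begin{rmk}
Both of our ingredients have precedents. Moving a disc off a slit while hardly increasing the radius is the idea behind Traynor's trick \cite{Tr95}. The map is usually obtained by prescribing a family of nested loops \cite[Section 3.1]{Sch05} or by cutting off a Hamiltonian flow \cite[Appendix B]{ZZ26}; we give a one-line formula instead. Orbifold charts of $\CP(a^2,b^2,c^2)$ are standard, and have been used to transfer embeddings to $\CP^2$ in Brendel's appendix to \cite{SSVZ21}.
\end{rmk}

Theorem \ref{thm:main} and a theorem of McDuff give the non-density result of \cite[Theorem 1.6]{LOV19}, with the value $2\pi/3$ attained. (See Remark \ref{rmk:sup} for the exact relation between the two statements.)

\begin{thm}\label{thm:metric}
There are a closed Fubini--Study ball of Gromov area $2\pi/3$ and a family of representatives $\{T_{a,b,c}\}_{(a,b,c)\in\mathfrak M}$ disjoint from it. In particular, the union of this family is not dense in $\CP^2$.
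\end{thm}

Section \ref{sec:review} recalls the definition of the tori. The whole proof of Theorem \ref{thm:main} is in Sections \ref{sec:maps} and \ref{sec:ball}, and Theorem \ref{thm:metric} is proved in Section \ref{sec:metric}. In Section \ref{sec:packing} the same formula improves two further estimates of \cite{LOV19}. Section \ref{sec:discussion} poses a question about upper bounds.

\section{Review of the tori $T_{a,b,c}$}\label{sec:review}

From now on we multiply the Fubini--Study form by $3/2$, so that \emph{a line has area $3\pi$}. The area $2\pi/3$ of the introduction becomes $\pi$, the Gromov area of the unit ball. We write $\omega_0$ for the standard symplectic form on $\C^n$.

\subsection{Markov triples}
We need two facts. First, $a$, $b$, $c$ are pairwise coprime; this is classical, see for instance the proof of \cite[Proposition 2.2]{Vi16}. Second, \eqref{eq:markov} gives $3abc\le 3c^2$, that is,
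\begin{equation}\label{eq:abc}
ab\le c.
\end{equation}

\subsection{Definition of the tori}
The circle acts on
\[
Z=\{\,a^2|z_1|^2+b^2|z_2|^2+c^2|z_3|^2=a^2+b^2+c^2\,\}\subset\C^3
\]
by $\zeta\cdot(z_1,z_2,z_3)=(\zeta^{a^2}z_1,\zeta^{b^2}z_2,\zeta^{c^2}z_3)$, with quotient $\CP(a^2,b^2,c^2)$. Call the three points of the quotient where two coordinates vanish its \emph{vertices}, and let $X$ be their complement. Then $X$ is a smooth symplectic manifold, whose form pulls back to $\omega_0|_Z$. It contains the torus
\[
T=\{\,|z_1|=|z_2|=|z_3|=1\,\}/S^1 .
\]

Vianna \cite[Section 1 and Corollary 2.5]{Vi16} replaces arbitrarily small neighbourhoods of the vertices by rational homology balls. The result is $\CP^2$, and $T_{a,b,c}$ is by definition the image of $T$. We use the definition only in the following form.

\begin{itemize}
\item[(V)] \emph{For every compact $K\subset X$, some neighbourhood of $K\cup T$ embeds symplectically into $\CP^2$ by a map that takes $T$ onto $T_{a,b,c}$.}
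\end{itemize}

\begin{rmk}\label{rmk:conventions}
Our conventions agree with those of \cite{Vi16,LOV19}. In the coordinates $(|z_1|^2,|z_2|^2,|z_3|^2)$, the barycentre of the vertices with weights $a^2,b^2,c^2$ is $(1,1,1)$, so $T$ is the fibre specified in \cite[Remark 2.3]{Vi16}. The three coordinate lines of $Z/S^1$ have areas $\frac{3\pi}{abc}(a^2,b^2,c^2)$, so a line in $\CP^2$ has area $3\pi$ by \cite[Remark 2.6]{Vi16}. Finally, it is a standard part of the construction that the size of the neighbourhoods does not matter. Shrinking them is a nodal slide away from the barycentre \cite[Section 6]{Sy03}, which preserves the Hamiltonian isotopy class of the torus; see also \cite[Lemma 2.14]{VW26}.
\end{rmk}

\section{Two explicit symplectic embeddings}\label{sec:maps}

For an integer $n\ge1$, consider the open sector
\[
S_n=\{\,se^{i\theta}\mid s>0,\ |\theta|<\pi/n\,\}.
\]
Thus $S_1=\C\setminus(-\infty,0]$.

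\subsection{From a disc to a sector}

\begin{lem}\label{lem:disc}
For all $r,\eps>0$ there is a symplectic embedding $\sigma_n\colon B^2(r)\to S_n$ with $|\sigma_n(w)|\le\sqrt n\,(|w|+2\eps)$.
\end{lem}

\begin{proof}
We pinch the disc along the real axis and shift its waist past the origin. Put
\[
g(v)=v+\eps\tanh\frac{rv}{\eps^2},\qquad
\sigma_1(u+iv)=\eps+\frac{u}{g'(v)}+i\,g(v).
\]
Since $g'\ge1$, this is a diffeomorphism of $\C$, and its Jacobian determinant is $1$. Since also $|g(v)-v|\le\eps$, we have $|\sigma_1(w)|\le|w|+2\eps$. The value $\sigma_1(u+iv)$ is real only when $v=0$. In that case it equals $\eps\bigl(1+\frac{u}{r+\eps}\bigr)$, which is positive for $|u|\le r$. Hence $\sigma_1(B^2(r))\subset S_1$.

To obtain $\sigma_n$, compose with the diffeomorphism $S_1\to S_n$, $se^{i\theta}\mapsto\sqrt n\,s\,e^{i\theta/n}$, which preserves $s\,ds\wedge d\theta$.
\end{proof}

\subsection{From a sector to $\CP(a^2,b^2,c^2)$}

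Let
\[
U=\{\,(y,z)\in S_{a^2}\times\C \mid b^2|y|^2+c^2|z|^2<b^2+c^2\,\}.
\]
For $(y,z)\in U$, the point $(t,y,z)$ lies on $Z$ if we set
\[
t=\sqrt{1+\frac{b^2+c^2-b^2|y|^2-c^2|z|^2}{a^2}}\ >\ 1 .
\]

\begin{lem}\label{lem:chart}
The map $j(y,z)=[t:y:z]$ is a symplectic embedding of $U$ into $X\setminus T$.
\end{lem}

\begin{proof}
The image contains no vertex because $t\ne0$ and $y\ne0$, and it misses $T$ because $t>1$. Since $t$ is real, the first coordinate contributes nothing to the pull-back of $\omega_0$. So $j$ is symplectic, and in particular a local diffeomorphism.

For injectivity, suppose that $\zeta\cdot(t,y,z)=(t',y',z')$. As $t,t'>0$, we have $\zeta^{a^2}=1$. Then $\zeta^{b^2}$ is an $a^2$-th root of unity carrying $y\in S_{a^2}$ to $y'\in S_{a^2}$, so $\zeta^{b^2}=1$. Since $a$ and $b$ are coprime, $\zeta=1$.
\end{proof}

\section{A symplectic ball disjoint from $T_{a,b,c}$}\label{sec:ball}

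In our present normalization, Theorem \ref{thm:main} follows from the next statement.

\begin{thm}\label{thm:ball}
If $r^2<1+b^2/c^2$, then $B^4(r)$ embeds symplectically into $\CP^2\setminus T_{a,b,c}$.
\end{thm}

\begin{proof}
Choose $\eps>0$ with $c^2(r+2\eps)^2<b^2+c^2$, and let $\sigma=\sigma_{a^2}$ be the map of Lemma \ref{lem:disc}. For $(w,z)\in B^4(r)$, the inequality $ab\le c$ gives
\[
b^2|\sigma(w)|^2+c^2|z|^2\ \le\ c^2\bigl((|w|+2\eps)^2+|z|^2\bigr)\ \le\ c^2(r+2\eps)^2\ <\ b^2+c^2 .
\]
So $(\sigma(w),z)\in U$, and by Lemma \ref{lem:chart}
\[
(w,z)\longmapsto[\,t:\sigma(w):z\,]
\]
is a symplectic embedding of $B^4(r)$ into $X\setminus T$. Its image is compact, so (V) carries it into $\CP^2\setminus T_{a,b,c}$.
\end{proof}

\section{A metric ball disjoint from all the tori}\label{sec:metric}

In this section only, we use McDuff's theorem that the space of symplectic embeddings of a closed ball $B^4(r)$ into $\CP^2$ is path connected \cite{Mc91,Mc98}. By isotopy extension, any two such embeddings differ by a Hamiltonian diffeomorphism of $\CP^2$.

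\begin{proof}[Proof of Theorem \ref{thm:metric}]
The standard embedding
\[
e_0\colon B^4(1)\to\CP^2,\qquad e_0(w,z)=\bigl[\sqrt{3-|w|^2-|z|^2}:w:z\bigr],
\]
has as its image a closed Fubini--Study ball $B$, whose Gromov area is one third of the area of a line. For each triple, Theorem \ref{thm:ball} with $r=1$ gives a symplectic embedding $e\colon B^4(1)\to\CP^2\setminus T_{a,b,c}$. Choose a Hamiltonian diffeomorphism $\phi$ with $\phi\circ e=e_0$. Then the representative $\phi(T_{a,b,c})$ is disjoint from $B$.
\end{proof}

\begin{rmk}\label{rmk:sup}
In \cite[Theorem 1.6]{LOV19}, one third of the area of a line is described as the supremum of the Gromov areas of metric balls that a family can avoid. The argument there, like ours, bounds this supremum from below. The proof above, applied to other radii, shows that the supremum equals $\inf_{\mathfrak M}c_G(\CP^2;T_{a,b,c})$. The matching upper bound is therefore the equality left open in \cite[Conjecture 4.2]{LOV19}, and we do not prove it.
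\end{rmk}

\section{Ball packing in the complement of $T_{a,b,c}$ and an elliptic curve}\label{sec:packing}

Let $E\subset\CP^2$ be the symplectic torus over the boundary of Vianna's base diagram, as in \cite[Section 7]{LOV19}. The nodal slides of Remark \ref{rmk:conventions} take place away from $E$. In the part of $\CP^2$ that comes from $X$, it is given by $z_1z_2z_3=0$.

\begin{prop}\label{prop:packing}
Let $k\ge1$ be an integer and put $m=\max(ka^2b^2,c^2)$. If $mr^2<b^2+c^2$, then $k$ disjoint copies of $B^4(r)$ embed symplectically into $\CP^2\setminus(E\cup T_{a,b,c})$.
\end{prop}

\begin{proof}
Choose $\eps>0$ with $m(r+3\eps)^2<b^2+c^2$. The sector $S_{a^2}$ contains $k$ disjoint rotated copies $\eta_1S_{ka^2},\dots,\eta_kS_{ka^2}$ of $S_{ka^2}$. On $B^4(r)$ we have
\[
b^2|\sigma_{ka^2}(w)|^2+c^2|\sigma_1(z)|^2\le m\bigl((|w|+2\eps)^2+(|z|+2\eps)^2\bigr)\le m(r+3\eps)^2 .
\]
So the maps $(w,z)\mapsto(\eta_l\,\sigma_{ka^2}(w),\sigma_1(z))$ embed $k$ disjoint balls into $U$. No homogeneous coordinate vanishes on their images under $j$. Now apply (V).
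\end{proof}

For $k=1$ we have $m=c^2$, so the bound of Theorem \ref{thm:main} holds for $c_G(\CP^2\setminus E;T_{a,b,c})$ as well. In the normalization of the introduction, this raises the constant $4\pi/7$ of \cite[Theorem 7.1]{LOV19} to $2\pi/3$.

For $r=1$ we obtain the \emph{monotone balls} of \cite{LOV19}, and any $k<(b^2+c^2)/(ab)^2$ is allowed. With $x=c/(ab)\ge1$, equation \eqref{eq:markov} gives
\[
x(3-x)=\frac1{a^2}+\frac1{b^2},\qquad \frac{b^2+c^2}{a^2b^2}=3x-\frac1{b^2}.
\]
If $b\ge2$, then $x(3-x)\le 5/4$, so $x\ge5/2$ and $3x-b^{-2}>7$. If $a\ge2$, then also $3-x\le\frac1{2x}\le\frac15$, so $3x-b^{-2}>8$. Hence the complement of $T_{a,b,c}$ contains seven disjoint monotone balls when $b\ge2$, and eight when $a\ge2$. For comparison, five are found for every triple in \cite[Section 6]{LOV19}. That is more than our formula gives for the two remaining triples $(1,1,1)$ and $(1,1,2)$.

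\section{Discussion and an open question}\label{sec:discussion}

Our balls lie in the chart $\{z_1\ne0\}$. Once the sector $S_{a^2}$ is opened up to a slit plane, the torus $T$ is given in this chart by $|w|^2=1/a^2$, $|z|^2=1$. It thus lies on the sphere of squared radius $1+1/a^2$, which suggests the following.

\begin{ques}
With a line of area $3\pi$, is $c_G(\CP^2;T_{a,b,c})\le\pi(1+1/a^2)$ for every $(a,b,c)\in\mathfrak M$?
\end{ques}

For $a=1$ this follows from a bound of Cieliebak and Mohnke, as explained in \cite[Section 1.1]{DR19}. Since $a$ is unbounded on $\mathfrak M$, a positive answer in general would give the equality conjectured in \cite[Conjecture 4.2]{LOV19}.

\end{document}
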